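\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[letterpaper,textheight=9in,textwidth=7in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}%
 {\begin{trivlist} \item[]{\bf Proof. }}%
 {\hspace*{\fill}$\rule{.4\baselineskip}{.4\baselineskip}$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmO}{\mathcal{O}}

\begin{document}
\begin{center}
{\Large\bfseries The blowup boundary in run-and-tumble dynamics:\\[3pt]
global existence, smooth blowup, and collapse}\\[0.15in]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We determine the boundary of the blowup phase for one-dimensional run-and-tumble dynamics without diffusion. For turning rates $g$ such that $\kappa(\rho)=\rho g'(\rho)-g(\rho)$ is positive and sufficiently regular at large densities, all smooth solutions are global if and only if $\int^\infty\rmd\rho/\kappa=\infty$. This boundary differs both from the one suggested by spatially homogeneous equilibria and from the one for discontinuous data. In the blowup phase, singularities develop from arbitrarily small smooth perturbations of every equidistributed state of high density. If, in addition, $\int^\infty\rho\,\rmd\rho/\kappa=\infty$, as is the case for quadratic turning rates, a prescribed amount of mass can collapse into a single point.
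\end{abstract}

\setlength{\parskip}{4pt}
\setlength{\parindent}{0pt}

\section{Introduction}

We ask when agents that run at constant speed and reverse direction upon encounters can concentrate in finite time. The densities $u,v\geq0$ of left- and right-moving agents obey
\begin{align}
 u_t&=u_x+f(u,v),\notag\\
 v_t&=-v_x-f(u,v),\qquad\qquad f(u,v)=vg(u)-ug(v),\label{e:rt}
\end{align}
on the circle $S^1=\R/\Z$. Throughout, the turning rate $g$ is nonnegative and belongs to $C^1([0,\infty))\cap C^\infty((0,\infty))$. Lutscher and Stevens \cite{LS} studied such systems as models for rippling in myxobacteria, where blowup is interpreted as the onset of fruiting body formation. Waves and clusters in these and related systems are analyzed in \cite{FNS,Man,ScSt}. Our two main examples are
\begin{align}
 g(\rho)&=\mu+\frac{\rho^p}{1+\gamma\rho^q}, && p,q\geq1,\quad \mu,\gamma\geq0,\label{e:pow}\\
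 g(\rho)&=\mu+\rho\log^\nu(\rme+\rho), && \nu>0,\quad\mu\geq0.\label{e:log}
\end{align}

\paragraph{Equilibria and blowup --- the conjectured phase diagram.}
Kang, Scheel, and Stevens \cite{KSS} proposed that the coarse dynamics of \eqref{e:rt} can be read off from the asymmetric equilibria, $f(u,v)=0$ with $u\neq v$. Let $\Gamma_\infty$ be the set of rates for which these equilibria form an unbounded set, and $\Upsilon_\infty$ the set of rates that allow for finite-time blowup. Their phase diagram identifies the two,
\begin{equation}\label{e:conj}
 \Gamma_\infty=\Upsilon_\infty.
\end{equation}
In one direction, invariant rectangles give global bounds for sublinear rates \cite{Hil,KSS,LS}. In the other direction, \cite[Thm.~6]{KSS} provides self-similar blowup for the single rate $g(\rho)=\rho^2$. Those solutions are smooth inside the backward light cone of the singularity, but regularity across the cone is not addressed, and the mass in the cone tends to zero. Blowup for $\mu>0$ and for other exponents is posed there as an open problem.

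\paragraph{ODE growth rates versus PDE blowup --- main results.}
We show that blowup is decided by the strength of the instability of the \emph{symmetric} equilibria. Spatially constant, antisymmetric perturbations of $u=v=\rho$ grow at the rate $2\kappa(\rho)$, where
\[
 \kappa(\rho)=\rho g'(\rho)-g(\rho).
\]
We assume that this rate is positive and does not oscillate at large densities.
\begin{itemize}
\item[\textbf{(H)}] For large $\rho$, the function $\kappa(\rho)/\rho$ is positive and monotone. As $\rho\to\infty$, we have $\rho\partial_\rho\log\kappa\to\alpha$ for some $\alpha\in\R$, and $(\rho\partial_\rho)^j\log\kappa\to0$ for each $j\geq2$.
\end{itemize}
The second part says that $\kappa$ varies smoothly with index $\alpha$, in the terminology of \cite{BGT}. We write $\rho_*\geq0$ for the smallest number such that $\kappa>0$ on $(\rho_*,\infty)$. Three integrals will play a role, through their convergence or divergence at infinity:
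\[
 I_0=\int^\infty\frac{\rmd\rho}{g(\rho)},\qquad
 I_1=\int^\infty\frac{\rmd\rho}{\kappa(\rho)},\qquad
 I_2=\int^\infty\frac{\rho\,\rmd\rho}{\kappa(\rho)}.
\]

\begin{Theorem}[The blowup boundary]\label{t:main}
Assume \textup{(H)}. Then \eqref{e:rt} has smooth solutions that blow up in finite time if and only if $I_1<\infty$. More precisely:
\begin{itemize}
\item[(i)] \textbf{Global existence.} If $I_1=\infty$, all nonnegative Lipschitz initial data give global solutions.
\item[(ii)] \textbf{Blowup.} If $I_1<\infty$ and $\bar\rho>\rho_*$, then every $C^\infty$-neighborhood of $(\bar\rho,\bar\rho)$ contains initial data of total mass $2\bar\rho$ whose solution blows up in finite time, at a single point.
\item[(iii)] \textbf{Collapse.} If $I_1<\infty$, $I_2=\infty$, and $0<M<2(\bar\rho-\rho_*)$, then the data in (ii) can be chosen such that $u+v$ develops a Dirac mass of size $M$ at the blowup time.
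\end{itemize}
\end{Theorem}

For data that are merely bounded, an elementary argument shows that the boundary is given by $I_0$ instead; see Proposition~\ref{p:rough}. The table lists the consequences for our examples. In \eqref{e:pow}, we set $n=p-q$ if $\gamma>0$ and $n=p$ if $\gamma=0$.
\begin{center}
\begin{tabular}{cc|ccc}
 rates \eqref{e:pow} & rates \eqref{e:log} & bounded data & smooth data & collapse of smooth solutions\\\hline
 $n\leq1$ & $\nu\leq1$ & all global & all global & no\\
 & $1<\nu\leq2$ & blowup occurs & all global & no\\
 $1<n\leq2$ & $\nu>2$ & blowup occurs & blowup occurs & yes\\
 $n>2$ & & blowup occurs & blowup occurs & not decided here
\end{tabular}
\end{center}
The first row follows from Proposition~\ref{p:rough}(i), which does not need (H). In the other rows, $\log\kappa(\rme^s)$ equals $ns$ or $s+(\nu-1)\log s$, respectively, up to a constant and terms that decay exponentially with all derivatives. Hence (H) holds, and the three integrals are easily evaluated.

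Every rate with $\kappa>0$ at large densities belongs to $\Gamma_\infty$; see Section~\ref{s:2}. The identity \eqref{e:conj} therefore fails in general. It fails within \eqref{e:pow} for $p=2$, $q=1$, $\gamma>0$, $\mu\gamma^2<1$, and for smooth data it fails even at the superlinear rate $\rho\log^2(\rme+\rho)$. On the other hand, the predicted blowup does occur, from smooth data, for all superlinear rates in \eqref{e:pow}.

\paragraph{From turning rates to fruiting bodies: a brief synopsis.}
For the quadratic rate $g=\mu+\rho^2$, we have $\kappa=\rho^2-\mu$. Theorem~\ref{t:main} then says that every linearly unstable equidistributed population can evolve, after an arbitrarily small perturbation, into a point aggregate. The aggregate can contain any fraction less than one of the mass in excess of the instability threshold.

Both directions of the proof use barriers that depend on the mass coordinate rather than on $x$. For global existence, the barrier is a traveling wave. The system has no comparison principle, and we keep the solution below the barrier by a one-sided gradient bound, in the spirit of the hyperbolic maximum principle of Agmon, Nirenberg, and Protter \cite{ANP}.

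For blowup, we prescribe the singularity and solve backward in time, a strategy familiar from the work of Merle \cite{Mer}. At high densities, the reversed system is a generalized Carleman model. Diffusive limits of such models are studied in \cite{LT,SV}, and decay in \cite{IR,Tos}. What we need here is that certain singular data become $C^\infty$ instantly, in spite of hyperbolicity. As a heuristic guide, the formal diffusive limit is $2\rho_t=(\rho_x/\kappa(\rho))_x$. In mass coordinates, it becomes a filtration equation for $1/\rho$, in which a Dirac mass is an interval of zeros. The condition $I_2=\infty$ is then Peletier's criterion \cite{Pel} for infinite speed of propagation, and one of our barriers is modeled on the traveling fronts of that theory.

\paragraph{Outline.}
Section~\ref{s:2} collects basic properties and treats bounded data. Section~\ref{s:3} proves part (i) of Theorem~\ref{t:main}, and Section~\ref{s:4} proves parts (ii) and (iii). We end with some open questions.

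\section{Local existence, mass coordinates, and bounded data}\label{s:2}

Write $\partial_\pm=\partial_t\pm\partial_x$, so that \eqref{e:rt} reads $\partial_-u=f$, $\partial_+v=-f$. We regard solutions as periodic functions of $x\in\R$, and we often use the reflection symmetry $(u,v,x)\mapsto(v,u,-x)$.

\paragraph{Local existence.}
Integration along characteristics gives a unique local solution for bounded data, which continues as long as it stays bounded \cite[Thm.~1]{KSS}. By blowup we mean that the maximal existence time is finite. Nonnegativity is preserved. So are $C^1$-regularity and, for positive solutions, $C^\infty$-regularity, since the differentiated equations are linear in the highest derivatives.

By Gronwall's inequality, uniformly bounded solutions depend continuously on their data in $L^1$. A priori bounds that are stable under mollification of the data therefore need only be proved for $C^1$-solutions.

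\paragraph{The nonlinearity.}
We use the notation
\[
 h(\rho)=\frac{g(\rho)}{\rho},\qquad k(\rho)=\rho h'(\rho)=\frac{\kappa(\rho)}{\rho},\qquad H(s)=h(\rme^s),\qquad K(s)=H'(s)=k(\rme^s).
\]
With $D=h(u)-h(v)$, we have
\begin{equation}\label{e:f}
 f=uvD,\qquad f_u=v\,(D+k(u)),\qquad f_v=u\,(D-k(v)).
\end{equation}
Suppose that $\kappa>0$ on $[R,\infty)$, so that $h$ increases there. If $g(0)>0$, then $h(0+)=\infty$, and each $u>R$ has a partner $v<R$ with $h(v)=h(u)$. If $g(0)=0$, all states $(u,0)$ are equilibria. In both cases $g\in\Gamma_\infty$.

\paragraph{The mass coordinate.}
Since $(u+v)_t=(u-v)_x$, there is a function $m(t,x)$ with
\begin{equation}\label{e:m}
 \partial_+m=u,\qquad\partial_-m=-v,\qquad m(0,x)=\frac12\int_0^x(u_0+v_0).
\end{equation}
Monotonicity along characteristics gives
\begin{equation}\label{e:mb}
 m(0,x-t)\leq m(t,x)\leq m(0,x+t).
\end{equation}
This control of the mass crossing a characteristic is a classical tool for discrete velocity models; see for instance \cite{Bea}. It settles the case of bounded data, which we include for comparison.

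\begin{Proposition}[Bounded data]\label{p:rough}
(i) If $\int^\infty\rmd\rho/(1+g)=\infty$, then all bounded nonnegative data give global solutions. Under \textup{(H)}, this condition is equivalent to $I_0=\infty$.

(ii) If \textup{(H)} holds and $I_0<\infty$, then some piecewise constant data lead to blowup.
\end{Proposition}

\begin{Proof}
(i) Since $\partial_-u\leq vg(u)$, the quantity $m+\int_0^u\rmd\rho/(1+g)$ does not increase along left-moving characteristics. By \eqref{e:mb}, this bounds $u$ in terms of $t$ and the supremum of the data. Reflection gives the bound on $v$. Under (H), $h$ eventually increases, so that $g\to\infty$, and the equivalence follows.

(ii) Now $h\to\infty$. For large $L$, the solution of $U'=U(h(U)-h(1))$, $U(0)=L$, satisfies $U'\geq g(U)/2$ and blows up before $t=1/8$. Take $v_0\equiv1$, with $u_0=1$ on $(-\frac12,0)$ and $u_0=L$ on $(0,\frac12)$. Suppose that the solution is bounded for $t\leq1/8$. In the region $t-\frac12<x<-t$, we have $u=v=1$. For small $y>0$, the right-moving characteristic that arrives at $(t,y-t)$ has spent a time of at most $y/2$ outside this region. Hence $v(t,y-t)=1+\rmO(y)$. It follows that $u(t,y-t)\to U(t)$ as $y\searrow0$, as long as $U$ exists. This contradicts boundedness.
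\end{Proof}

We will also use a standard maximum principle.

\begin{Lemma}[Relaxation]\label{l:mp}
Let $\psi,\xi$ and $c_1,c_2\geq0$ be continuous on the characteristic triangle with vertex $(t,x)$, and suppose that $\partial_+\psi=c_1(\xi-\psi)$ and $\partial_-\xi=c_2(\psi-\xi)$. Then $\psi(t,x)$ and $\xi(t,x)$ lie between the smallest and the largest initial value of the two functions on $[x-t,x+t]$.
\end{Lemma}

\begin{Proof}
Let $C$ be the largest initial value and let $\sigma>0$. At a first time $t'$ at which one of the functions reaches $C+\sigma(1+t')$, its derivative along its own characteristic is at least $\sigma$. By the equation, this derivative is nonpositive, so there is no such time. Let $\sigma\to0$, and change signs for the lower bound.
\end{Proof}

\section{Global existence and bounds: $I_1=\infty$}\label{s:3}

The blowup in Proposition~\ref{p:rough} takes place at a jump in the leading edge of a pulse. When $I_1=\infty$, a bound on the initial slope of leading edges rules out blowup altogether. The following result contains Theorem~\ref{t:main}(i).

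\begin{Theorem}[Global existence for one-sided Lipschitz data]\label{t:glob}
Assume \textup{(H)} and $I_1=\infty$. Suppose that $0\leq u_0,v_0\leq L$, and that $u_0'\leq L$ and $v_0'\geq-L$ in the sense of distributions. Then the solution is global, and $u,v\leq C(g,L,T)$ for $0\leq t\leq T$.
\end{Theorem}

\begin{Proof}
By mollification and reflection, it suffices to bound $u$ for $C^1$-solutions, on any compact time interval of existence contained in $[0,T]$. If $K$ is bounded at infinity, then $g=\rmO(\rho\log\rho)$ and Proposition~\ref{p:rough}(i) applies. We may thus assume that $K$ eventually increases to infinity. Together with $I_1=\infty$, this forces $\alpha=1$.

Put $\ell=\log K$. Let $\delta>0$ be a sufficiently small absolute constant, and choose $R\geq1$ such that
\begin{equation}\label{e:slow}
 K\geq1,\qquad0\leq\ell'\leq\delta,\qquad|\ell''|\leq\delta\qquad\text{on }[\log R,\infty).
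\end{equation}
In this proof, constants in $\rmO(\cdot)$ are absolute, and constants $C$ depend only on $g$.

\textbf{The barrier.}
For $s\geq s_0:=\log R+3$, define
\[
 A(s)=H(s)-H(s-2),\qquad B(s)=\big(1+\ell'(s-2)\big)A(s)-K(s-2),\qquad\Psi(s)=\int_{s_0}^s\frac{\rmd s'}{A(s')}.
\]
From \eqref{e:slow}, we obtain $A\leq2K$, $A'(s)=K(s)-K(s-2)\geq0$, and
\begin{equation}\label{e:AB}
 A=(2+\rmO(\delta))K,\qquad B=(1+\rmO(\delta))K,\qquad A',B'=\rmO(\delta)K.
\end{equation}
Since $\rmd s/K=\rmd\rho/\kappa$, the assumption $I_1=\infty$ means that $\Psi$ maps $[s_0,\infty)$ onto $[0,\infty)$. Since $K$ and $A$ are nondecreasing, we also have
\begin{equation}\label{e:HK}
 H(s)\leq H(s_0)+(s-s_0)K(s)\leq H(s_0)+2K(s)^2\Psi(s).
\end{equation}
We work in the trapezoid $|x|\leq1+T-t$, where $|m|\leq\bar m:=(1+T)L$ by \eqref{e:mb}. With constants $\lambda\geq1$ and $\tau_0\geq\bar m+1$ to be chosen, set
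\[
 \tau(t)=\tau_0\rme^{\lambda t},\qquad\bar s=\Psi^{-1}(\tau-m),\qquad\bar u=\rme^{\bar s}.
\]
For constant $\tau$, this is the relation between $u$ and $m$ in a traveling wave with $v=\rme^{-2}u$. We will show that $u<\bar u$, which proves the theorem.

From now on, $A,B,A',B'$ are evaluated at $\bar s$, and we abbreviate $\bar k=K(\bar s)$, $k_2=K(\bar s-2)$, $\theta=\ell'(\bar s-2)$. By \eqref{e:m} and \eqref{e:HK},
\begin{equation}\label{e:sbar}
 \partial_-\bar s=A(\tau'+v),\qquad\partial_+\bar s=A(\tau'-u),\qquad H(\bar s)\leq C\bar k^2\tau.
\end{equation}

\textbf{Reduction to a differential inequality.}
Since $\partial_-u=f$ is $C^1$, the transverse derivative $P=\partial_+u$ is differentiable along left-moving characteristics, with
\[
 \partial_-P=f_uP-ff_v.
\]
We compare $P$ with
\[
 Y=\hat u^2(Bd-A),\qquad\text{where }\hat u=\max\{u,R\},\quad d=\frac{\bar u}{\hat u}-1.
\]
We claim that, for large $\lambda$ and $\tau_0$, and as long as $u\leq\bar u$,
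\begin{equation}\label{e:claim}
 \partial_-Y\geq f_uY-ff_v
\end{equation}
almost everywhere on each left-moving characteristic.

Assume this for the moment. Initially, $P=f(u_0,v_0)+2u_0'$ is bounded above in terms of $g$ and $L$, while $\bar u$ and $Y$ tend to infinity uniformly as $\tau_0\to\infty$. We can therefore fix $\tau_0=\tau_0(g,L,T)$ such that $u<\bar u$ and $P\leq Y$ at $t=0$. By \eqref{e:claim}, $\partial_-(P-Y)\leq f_u(P-Y)$, so that $P\leq Y$ as long as $u\leq\bar u$. At a first point of contact $u=\bar u$, however, we have $d=0$, and \eqref{e:sbar} gives
\[
 P\geq\partial_+\bar u=Au(\tau'-u)>-Au^2=Y.
\]
Contact is therefore impossible.

It remains to prove \eqref{e:claim}. Regarding $Y$ as a function of $\hat u$ and $\bar s$, we find
\begin{equation}\label{e:dY}
 \hat u\,Y_{\hat u}=Y-(A+B)\hat u^2,\qquad Y_{\bar s}=\hat u^2W,\qquad W:=(B+B')d+B-A'.
\end{equation}
Since $d\geq0$, \eqref{e:AB} gives $AW\geq\bar k^2$ and $W\geq Bd/2$.

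\textbf{The region $u\leq R$.}
Here $d\geq\rme^3-1$, so that $Y\geq1$. Almost everywhere in this region $\partial_-\hat u=0$, and thus
\[
 \partial_-Y=R^2WA(\tau'+v)\geq\tfrac12\bar k\,(1+v)Y.
\]
On the other hand, $f_u=vg'(u)-g(v)\leq Cv$. We next check that $-ff_v\leq C(1+v)$. This is clear for $v\leq R$. For $v>R$, put $Z=g(u)-uh(v)$, so that $-ff_v=vZ(uk(v)-Z)$. This expression is positive only if $Z>0$. In that case $Z$ and $uh(v)$ are bounded by $g(u)\leq C$. Moreover, $K'\leq\delta H'$ gives $k(v)\leq C+\delta h(v)$, so that $uk(v)\leq C$.

Altogether, $f_uY-ff_v\leq C(1+v)Y$. Since $\bar k\to\infty$ uniformly as $\tau_0\to\infty$, \eqref{e:claim} holds for large $\tau_0$.

\textbf{The region $u>R$.}
From \eqref{e:f}, \eqref{e:sbar}, and \eqref{e:dY}, we obtain
\[
 u^{-2}\big(f_uY-ff_v-\partial_-Y\big)=vE-AW\tau',\qquad E=k(u)(Bd-A)+D\big(k(v)-D+A+B\big)-AW,
\]
where $vE$ extends continuously to $v=0$. Using $A'=\bar k-k_2$, we rearrange $E$ as
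\[
 E=-\big(A(B+B')-k(u)B\big)d+A\big(\bar k-k(u)\big)+G,\qquad G:=Dk(v)-(D-A)(D-B)-Ak_2.
\]
By \eqref{e:slow}, $0\leq\bar k-k(u)\leq\delta\bar k\log(1+d)\leq\delta\bar kd$. With \eqref{e:AB}, this gives $E\leq G-\frac12\bar k^2d$. It is therefore enough to prove
\begin{equation}\label{e:G}
 v\left(G-\tfrac12\bar k^2d\right)\leq\lambda\bar k^2\tau.
\end{equation}

First let $v\leq R$. Since $k(v)-D=g'(v)-h(u)$,
\begin{align*}
 vG&=\big(vh(u)-g(v)\big)\big(g'(v)+A+B-h(u)\big)-vA(B+k_2)\\
 &\leq\frac v4\big(g'(v)+A+B\big)^2+g(v)\big(h(u)+|g'(v)|\big)\leq C\big(\bar k^2+H(\bar s)\big)\leq C\bar k^2\tau.
\end{align*}
Thus \eqref{e:G} holds once $\lambda=\lambda(g)$ is large.

Now let $v>R$. We show that $G\leq\frac12\bar k^2d$. If $D\leq0$, all three terms in $G$ are nonpositive. Suppose that $D>0$, so that $v<u\leq\bar u$, and put $X=D-A$. The definition of $B$ gives
\begin{equation}\label{e:G2}
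 G=-X^2+\theta AX+D\big(k(v)-k_2\big).
\end{equation}
Since $k(v)-k_2\leq2\delta\bar k$ and $D\leq2\bar k+|X|$, we have $G\leq-\frac12X^2+\rmO(\delta)\bar k^2$. This suffices if $|X|\geq\bar k/4$ or $d\geq1/4$.

In the remaining case, put $S=H(\bar s)-h(u)\in[0,\bar kd]$. Then $h(v)-H(\bar s-2)=-(X+S)$ has modulus less than $\bar k/2$, so that $\log v\in[\bar s-3,\bar s-1]$. As a function of $H$, the quantity $K$ has first derivative $\ell'$ and second derivative $\ell''/K$. Taylor's formula yields
\[
 k(v)-k_2=-\theta(X+S)+\rmO(\delta)(X+S)^2/\bar k.
\]
We insert this into \eqref{e:G2}, using $D\leq3\bar k$. The terms linear in $X$ cancel, and we arrive at
\[
 G=-(1+\theta)X^2-\theta DS+\rmO(\delta)(X^2+S^2)\leq\rmO(\delta)\,\bar k^2d^2\leq\tfrac12\bar k^2d.
\]
This proves \eqref{e:G}, and with it the theorem.
\end{Proof}

\section{Blowup profiles and collapse: $I_1<\infty$}\label{s:4}

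In this section we assume (H) and $I_1<\infty$, so that $\alpha\geq1$, and we set
\[
 \Phi(\rho)=\int_\rho^\infty\frac{\rmd\rho'}{\kappa(\rho')}.
\]
By (H), each derivative of $g$ grows at most polynomially. Points of $S^1$ are represented by $|x|\leq\frac12$.

We will prescribe the density at the blowup time. A smooth nonincreasing function $w:(0,\infty)\to(\rho_*,\infty)$, constant on $[\frac14,\infty)$, is called an \emph{admissible profile} if
\begin{itemize}
\item[(W1)] $w(x)\to\infty$ as $x\to0$, and $\int_0^1w<\infty$;
\item[(W2)] $w'=o\big(w\kappa(w)\big)$ as $x\to0$, and $|w^{(j)}|\leq C_jw^{N_j}$ for each $j$ and suitable $C_j,N_j$;
\item[(W3)] in the case $I_2<\infty$, also $\left(\int_0^xw\right)^2=o\big(\Phi(w(x))\big)$ as $x\to0$.
\end{itemize}
By (H), (W1), and (W2), both $1/\kappa(w)$ and its derivative tend to zero at $x=0$. Hence
\begin{equation}\label{e:xk}
 x\,\kappa(w(x))\to\infty\qquad\text{as }x\to0.
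\end{equation}

\begin{Lemma}[Existence of profiles]\label{l:prof}
For every $\rho_0>\rho_*$, there is an admissible profile with $\int_{S^1}w(|x|)\,\rmd x=\rho_0$.
\end{Lemma}

\begin{Proof}
Put $F(\rho)=\rho\kappa(\rho)\Phi(\rho)^{1/4}$. Then $\int_\rho^\infty\rho'\,\rmd\rho'/F(\rho')=\frac43\Phi(\rho)^{3/4}$ is finite. We can thus define $w_0$, for small $x$, by $x=\int_{w_0(x)}^\infty\rmd\rho/F$. This gives
\[
 w_0'=-w_0\kappa(w_0)\Phi(w_0)^{1/4},\qquad\int_0^xw_0=\tfrac43\Phi(w_0(x))^{3/4}.
\]
Since $\Phi$ is bounded below by a negative power of $\rho$, all derivatives of $F$ grow at most polynomially. So (W1)--(W3) hold near $x=0$.

Let $\chi$ be a smooth nonincreasing cutoff, equal to $1$ on $(0,x_1/2]$ and to $0$ on $[x_1,\infty)$. Put $w=\chi w_0+(1-\chi)c$, with the constant $c$ determined by the prescribed integral. As $x_1\to0$, we have $c\to\rho_0$ and $w_0(x_1)\to\infty$. Hence $w$ is admissible for small $x_1$.
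\end{Proof}

\begin{Theorem}[From equidistribution to blowup and collapse]\label{t:blow}
Assume \textup{(H)} and $I_1<\infty$, and let $w$ be admissible. Let $M\geq0$ be arbitrary if $I_2=\infty$, and let $M=0$ otherwise. Then \eqref{e:rt} has a positive solution of class $C^\infty$ on $\big((-\infty,0]\times S^1\big)\setminus\{(0,0)\}$ such that
\begin{itemize}
\item[(i)] $u(0,x)=v(0,x)=w(|x|)$ for $x\neq0$, and $u,v\geq w(|x|+|t|)$ everywhere;
\item[(ii)] $(u+v)(t,\cdot)\rightharpoonup2w(|\cdot|)+M\delta_{\{0\}}$ in the sense of measures, as $t\nearrow0$;
\item[(iii)] $(u,v)(t,\cdot)\to(\bar\rho,\bar\rho)$ in $C^\infty(S^1)$ as $t\to-\infty$, where $\bar\rho=\frac M2+\int_{S^1}w(|x|)\,\rmd x$.
\end{itemize}
\end{Theorem}

Parts (ii) and (iii) of Theorem~\ref{t:main} follow: apply Lemma~\ref{l:prof} with $\rho_0=\bar\rho-M/2$, and take $(u,v)(-T,\cdot)$ with large $T$ as initial data.

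\begin{Proof}
We substitute $(t,x)\mapsto(-t,-x)$ and construct a solution, for $t\geq0$, of
\begin{equation}\label{e:rev}
 \partial_-u=-uvD,\qquad\partial_+v=uvD.
\end{equation}
The mass coordinate of this system is again defined by \eqref{e:m} and satisfies \eqref{e:mb}. For $u,v>\rho_*$, the term $uvD$ is a positive multiple of $u-v$. By Lemma~\ref{l:mp}, smooth data with values in $(\rho_*,\infty)$ therefore give global smooth solutions. Their values lie between the extreme values of the data in the domain of dependence.

Fix $R>\max\{1,\rho_*\}$ and $C_0$ such that $|K'|\leq C_0K$ on $[\log R,\infty)$. If $I_2<\infty$, then $\alpha\geq2$, and we also arrange that $K'\geq K/2$ there. We write $\Delta_a=\{t\geq0,\ |x|+t\leq a\}$.

\textbf{Step 1: Regularization.}
Choose a smooth function $\zeta$ with $0\leq\zeta'\leq1$, such that $\zeta(y)=1$ for $y\leq0$ and $\zeta(y)=y$ for $y\geq2$. For small $\eta>0$, set
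\[
 l_\eta=\frac{M}{4w(\eta)},\qquad d_\eta(x)=\eta\,\zeta\Big(\frac{|x|-l_\eta}{\eta}\Big),\qquad w_\eta(x)=w(d_\eta(x)).
\]
Thus $w_\eta$ is smooth and even on $S^1$, with a plateau of height $w(\eta)$ on $|x|\leq l_\eta$. We have $|x|-l_\eta\leq d_\eta\leq|x|+\eta$ and $|d_\eta'|\leq1$. As $\eta\to0$, the functions $w_\eta$ converge to $w(|\cdot|)$ away from the origin. By dominated convergence outside the plateau,
\begin{equation}\label{e:mass}
 \int_{S^1}2w_\eta\to M+\int_{S^1}2w(|x|)\,\rmd x=2\bar\rho.
\end{equation}
For $j\geq2$, the derivative $d_\eta^{(j)}$ is $\rmO(\eta^{1-j})$ and vanishes unless $d_\eta\leq2\eta$. In that region, $\eta^{-1}\leq C\kappa(w_\eta)$ by \eqref{e:xk}. With new constants that are independent of $\eta$, (W2) therefore gives
\begin{equation}\label{e:data}
 |w_\eta^{(j)}|\leq C_jw_\eta^{N_j}.
\end{equation}
In Steps 2--5, $(u,v)$ denotes the solution of \eqref{e:rev} with $u=v=w_\eta$ at $t=0$. Constants do not depend on $\eta$.

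\textbf{Step 2: Near the singularity, $u/v$ is close to one.}
We claim that for each $\delta>0$ there is $a>0$ such that, for $\eta\leq a$,
\begin{equation}\label{e:ratio}
 u,v\geq3R,\qquad|\log(u/v)|\leq\delta\qquad\text{on }\Delta_a.
\end{equation}
The first bound follows from $u,v\geq w(2a)$. For the second, put $s=\log u$, $\psi=\log(u/v)$, and $y=\partial_+u/u^2$, so that $D=H(s)-H(s-\psi)$. From \eqref{e:rev}, we compute
\[
 \partial_-s=-vD,\qquad\partial_+\psi=u(y-D),\qquad\partial_-y=v\big[(D-k(u))y+D(k(v)-D)\big].
\]
We parametrize $y$ in the same way as $D$, defining $\xi\in(-1,1)$ by $y=H(s)-H(s-\xi)$ as long as this is possible. Then
\[
 K(s-\xi)\,\partial_-\xi=\partial_-y+vD\big(K(s)-K(s-\xi)\big)=v\Big[(D-k(u))(y-D)+D\big(K(s-\psi)-K(s-\xi)\big)\Big].
\]
In other words,
\[
 \partial_+\psi=u\int_{s-\xi}^{s-\psi}K,\qquad
 \partial_-\xi=-\frac{v}{K(s-\xi)}\int_{s-\xi}^{s-\psi}\big[(k(u)-D)K-DK'\big].
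\]
Suppose that $|\psi|,|\xi|\leq2\delta$, where we may assume that $\delta$ is small. Then $|D|\leq2\delta\rme^{C_0}k(u)$, and both integrands are positive. The system for $(\psi,\xi)$ is therefore of the form in Lemma~\ref{l:mp}.

At $t=0$, we have $\psi=0$ and $|y|/K(s)=2|w_\eta'|/(w_\eta\kappa(w_\eta))$. By (W2), $\xi$ is defined and satisfies $|\xi|\leq\delta$ on $|x|\leq a$, provided that $a$ is small. Lemma~\ref{l:mp} and continuation in time give $|\psi|,|\xi|\leq\delta$ on $\Delta_a$, which proves \eqref{e:ratio}.

\textbf{Step 3: Barriers in the mass coordinate.}
Fix $a$ so small that \eqref{e:ratio} holds with $\delta=\log2$. Let $r,b$ be $C^1$-functions of $(t,m)$ with $r\geq\log R+1$ and $|b|\leq1$, such that
\begin{equation}\label{e:bar}
 r_m=H(r-b)-H(r+b),\qquad b_m>6\rme^{-r}\big(|r_t|+|b_t|\big).
\end{equation}
We allow $r$ to tend continuously to $+\infty$, and then impose these conditions only where $r$ is finite. We claim that the inequalities
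\begin{equation}\label{e:ord}
 \log u<r-b,\qquad\log v<r+b,
\end{equation}
evaluated at $m=m(t,x)$, persist in $\Delta_a$ if they hold initially.

Suppose that $\log u=r-b$ at a first point of contact. There, $h(v)\leq H(r+b)$ and $v\geq u/2>\rme^r/6$. Hence
\[
 \partial_-(r-b-\log u)=r_t-b_t+v\big(b_m+H(r+b)-h(v)\big)>0,
\]
which is impossible at a first contact. In the same way, contact $\log v=r+b$ is excluded by
\[
 \partial_+(r+b-\log v)=r_t+b_t+u\big(b_m+H(r-b)-h(u)\big)>0.
\]

\textbf{Step 4: Bounds away from the singularity.}
We show that, for small $a$ and each $t_1\in(0,a/4]$,
\begin{equation}\label{e:t1}
 u(t_1,x),\ v(t_1,x)\leq C(t_1)\qquad\text{for }(t_1,x)\in\Delta_a.
\end{equation}

\emph{The case $I_2=\infty$.} By \eqref{e:mb} and \eqref{e:mass}, $|m|\leq\bar m$ on $\Delta_a$ for some constant $\bar m$. Set $c=(2\bar m+1)/t_1$, and fix $r_0\geq\log R+1$ with $13c\,\rme^{-r_0}\leq\frac12$. For $b_0\in(0,\frac12]$ and $r\geq r_0$, define
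\[
 \beta(r)=b_0+13c\,\rme^{-r},\qquad\Lambda(r)=\int_r^\infty\frac{\rmd s}{H(s+\beta(s))-H(s-\beta(s))}.
\]
The denominator agrees with $2\beta(s)K(s)$ up to a factor between $\rme^{-C_0}$ and $\rme^{C_0}$. Since $\int^\infty\rmd s/K=I_1$ converges, $\Lambda$ is finite. Since $\int^\infty\rme^s\,\rmd s/K=I_2$ diverges, $\Lambda(r_0)\to\infty$ as $b_0\to0$. We fix $b_0$ with $\Lambda(r_0)>2\bar m+1$.

For $t\leq t_1$ and $|m|\leq\bar m$, put
\[
 r=\Lambda^{-1}(m-\bar m+ct),\qquad b=\beta(r),
\]
with $r=+\infty$ where the argument is not positive. The first condition in \eqref{e:bar} holds by construction. The second holds because $b_m=13c\,\rme^{-r}|r_m|>0$ and $|b_t|\leq|r_t|=c|r_m|$. Initially $r\equiv+\infty$, so that \eqref{e:ord} is satisfied. At $t=t_1$, we have $r\leq\Lambda^{-1}(1)$, and \eqref{e:t1} follows.

\emph{The case $I_2<\infty$.} Now $M=0$, so that $d_\eta\geq|x|$ and $|m|\leq\bar m:=\int_0^aw$ on $\Delta_a$. We take $a$ so small that $\bar m\leq1$. With a parameter $\sigma\in(0,a]$, set $b=m$ and let $r$ solve
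\[
 r_m=H(r-m)-H(r+m),\qquad r(t,0)=-3\log(t+\sigma).
\]
The solution is even in $m$. For $m\geq0$, and as long as $r\geq\log R+1$, we have $\partial_m\Phi(\rme^{r-1})=-r_m/K(r-1)\leq Cm$. Therefore
\begin{equation}\label{e:Phi}
 \Phi(\rme^{r-1})\leq\Phi\big(\rme^{-1}(t+\sigma)^{-3}\big)+Cm^2,
\end{equation}
with $C$ independent of $a$. For small $a$, the right-hand side is less than $\Phi(R)$. Hence $r$ exists and exceeds $\log R+1$ for all $|m|\leq\bar m$ and $t\leq a$.

Differentiating the equation for $r$ in $t$ and using $K'\geq K/2$, we find $\partial_m\log|r_t|=K(r-m)-K(r+m)\leq r_m/2$ for $m\geq0$. Thus $|r_t|\leq3(t+\sigma)^{1/2}\rme^{r/2}$, and the second condition in \eqref{e:bar} holds when $18(2a)^{1/2}<1$.

It remains to check \eqref{e:ord} at $t=0$. We have $|m(0,x)|\leq\int_0^{d_\eta(x)}w$ and $d_\eta\leq2a$. For small $a$, (W3) therefore gives $Cm(0,x)^2\leq\frac12\Phi(w_\eta(x))$. Choose $\sigma=\sigma(\eta)$ such that $\Phi(\rme^{-1}\sigma^{-3})<\frac12\Phi(w(\eta))$. Then \eqref{e:Phi} implies $\rme^{r-1}>w_\eta$ at $t=0$, as required. Step 3 now yields $u,v\leq\rme\,t^{-3}$ on $\Delta_a$, which proves \eqref{e:t1}.

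In both cases, consider next $t\leq t_1$ and $|x|\geq3t_1$. Once $l_\eta\leq t_1$, the data in the domain of dependence are bounded by $w(t_1)$, and hence so are $u$ and $v$. Together with \eqref{e:t1}, this bounds the solution on all of $S^1$ at time $t_1$, and thus at all later times. Since $t_1$ is arbitrarily small, we conclude that for each $a'>0$,
\begin{equation}\label{e:out}
 \inf w\leq u,v\leq C(a')\qquad\text{outside }\Delta_{a'},\text{ for all sufficiently small }\eta.
\end{equation}

\textbf{Step 5: Derivative bounds.}
We show by induction on $j$ that, for small $\eta$, all derivatives of $u$ and $v$ of order at most $j$ are bounded by $C_ju^{N_j}$ on $[0,1]\times S^1$. By \eqref{e:ratio} and \eqref{e:out}, $u/v$ is bounded above and below by positive constants, which gives the case $j=0$.

Suppose that the claim holds for $j-1$. Apart from $\partial_+^ju$ and $\partial_-^jv$, every derivative of order $j$ in the directions $\partial_\pm$ is a derivative of order $j-1$ of $\pm f$, and so obeys the bound. By reflection, it remains to estimate $z=\partial_+^j\log u$. Applying $\partial_+^j$ to $\partial_-\log u=g(v)-vh(u)$ gives
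\begin{equation}\label{e:z}
 \partial_-z=-vk(u)\,z+F_j.
\end{equation}
Here $F_j$ is a polynomial in $\partial_+^jv$ and in derivatives of order less than $j$, with coefficients of polynomial growth in $(u,v)$. Hence $|F_j|\leq Cu^N$ for some $N$. At $t=0$, we can express $z$ through $x$-derivatives by means of \eqref{e:rev}. After increasing $N$, \eqref{e:data} gives $|z|\leq Cu^N$ there. Now
\[
 \partial_-(u^{-N}z)=-v\big(k(u)-ND\big)\,u^{-N}z+u^{-N}F_j.
\]
By Step 2, there is $a'>0$ such that $N|D|\leq k(u)$ on $\Delta_{a'}$. The coefficient $-v(k(u)-ND)$ is thus nonpositive on $\Delta_{a'}$, and it is bounded elsewhere by \eqref{e:out}. Gronwall's inequality bounds $u^{-N}z$ and completes the induction.

\textbf{Step 6: Passage to the limit.}
By Step 5 and \eqref{e:out}, the solutions converge along a sequence $\eta\to0$, with all derivatives, locally uniformly on $([0,1]\times S^1)\setminus\{(0,0)\}$. The limit solves \eqref{e:rev} and continues smoothly to all $t\geq1$.

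Property (i) follows from the convergence of the data and from $w_\eta(x)\geq w(|x|+\eta)$. By \eqref{e:mass}, the limit has total mass $2\bar\rho$ at each $t>0$. As $t\to0$, the positive function $u+v$ tends to $2w(|\cdot|)$ locally uniformly away from $x=0$. The remaining mass $M$ therefore concentrates at the origin, which is (ii).

For $t\geq1$, the solution takes values in a compact subset of $(\rho_*,\infty)$, so that $vk(u)$ is bounded below by a positive constant. Induction in \eqref{e:z} then bounds all derivatives uniformly in $t\geq1$, and the orbit is precompact in $C^\infty(S^1)$. We conclude as in \cite[\S4]{KSS}, using
\[
 \frac12\frac{\rmd}{\rmd t}\int_{S^1}(u^2+v^2)=-\int_{S^1}uv\,(u-v)D\leq0.
\]
By LaSalle's principle, solutions in the $\omega$-limit set satisfy $u\equiv v$. By \eqref{e:rev} they are constant, and conservation of mass identifies the constant as $\bar\rho$. This proves (iii).
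\end{Proof}

\begin{Remark}[Faster than self-similar]
For $g=\mu+\rho^p$, a profile with $w=x^{-\vartheta}$ near $x=0$ is admissible in the ranges
\[
 \frac1p<\vartheta<1\quad\text{if }1<p\leq2,\qquad\qquad\frac1p<\vartheta<\frac2{p+1}\quad\text{if }p>2.
\]
The resulting solutions satisfy $u(t,0)\geq|t|^{-\vartheta}$ for small $|t|$. They grow faster than the self-similar rate $|t|^{-1/p}$, and for $p=2$ they are therefore different from the solutions in \cite{KSS}.
\end{Remark}

\section{Discussion}

Under (H), the spatially homogeneous kinetics do determine the blowup phase, as envisioned in \cite{KSS}. The deciding quantity is the growth rate $\kappa$ at symmetric states. Unboundedness of the set of asymmetric equilibria is not sufficient. The phase diagram also depends on the class of initial data: when $I_0<\infty$ and $I_1=\infty$, a single jump can produce blowup, although no Lipschitz data do.

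Several questions are left open. We make no claim on the stability of the solutions in Theorem~\ref{t:blow}, and we do not know whether blowup occurs for an open set of smooth data. Our construction of Dirac masses needs $I_2=\infty$, but we have not excluded collapse by some other mechanism when $I_2<\infty$. The bounds in Theorem~\ref{t:glob} grow with time, and it would be interesting to know whether smooth solutions in that regime can become unbounded as $t\to\infty$. Finally, diffusion prevents blowup for all turning rates \cite[\S6]{KSS}. The limit of vanishing diffusion may thus select a continuation past the collapse, and describe how an aggregate exchanges mass with the surrounding population.

\end{document}
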